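# On the worst-case coverage error of subsampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romano and Shaikh (2012) showed that subsampling is uniformly asymptotically valid whenever the distributions of the root at sample sizes $b$ and $n$ are uniformly close. We replace this limit theorem with a finite-sample inequality and show that the inequality is attained up to $O(\sqrt{b/n})$. Apart from the discrepancy between the two distributions, the largest possible loss of coverage is of exact order $\sqrt{(b/n)\log(n/b)}$. For one-sided regions of any level $1-\alpha$, the optimal constant as $b\to\infty$ is $q\sqrt{\log(1/q)}$, where $q=\max\{\alpha,1-\alpha\}$. For $\alpha\le1/4$ we also find the optimal constant for every fixed $b$. Both constants come from sharp bounds on the first Hoeffding projection of a bounded symmetric kernel.

## 1. Introduction

Suppose $X_1,\ldots,X_n$ are i.i.d. with distribution $P\in\mathbf P$. Let $R_n=R_n(X_1,\ldots,X_n,P)$ be a real-valued root, symmetric in the observations, with distribution function $J_n(x,P)$. For $1\le b<n$, subsampling estimates $J_n$ by
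$$L_n(x,P)=\binom nb^{-1}\sum_{i_1<\cdots<i_b}I\{R_b(X_{i_1},\ldots,X_{i_b},P)\le x\}.$$
We study the coverage probability
$$\operatorname{cov}(P)=P\{L_n^{-1}(\alpha_1,P)\le R_n\le L_n^{-1}(1-\alpha_2,P)\},$$
where $\alpha_1,\alpha_2\ge0$ and $\alpha_1+\alpha_2<1$. The quantiles of order $0$ and $1$ are taken to be $-\infty$ and $+\infty$. Put
$$\Delta_1(P)=\sup_x\{J_n(x,P)-J_b(x,P)\},\qquad \Delta_2(P)=\sup_x\{J_b(x,P)-J_n(x,P)\}.$$

Theorem 2.1 of Romano and Shaikh (2012) assumes that $b\to\infty$, that $b/n\to0$, and that $\sup_P\Delta_j(P)\to0$ for each tail in use. It concludes that $\liminf_n\inf_P\operatorname{cov}(P)\ge1-\alpha_1-\alpha_2$. This paper determines how much coverage can be lost under such hypotheses. In the one-sided case, with $b\to\infty$ and $b/n\to0$, the answer is
$$P\{R_n\le L_n^{-1}(1-\alpha,P)\}\ge1-\alpha-\Delta_2(P)-\Big(q\sqrt{\log(1/q)}+o(1)\Big)\sqrt{\frac bn\log\frac nb},\tag{1.1}$$
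where $q=\max\{\alpha,1-\alpha\}$. The $o(1)$ term depends on neither $P$ nor the root. For every $\alpha\in(0,1)$, the bound is attained by a root that is exactly pivotal.

Lemma A.3 of Romano and Shaikh (2012) yields an error of order $(b/n)^{1/4}$. Politis and Romano (1994) had already applied the exponential inequalities of Hoeffding (1963) to $L_n$. Those inequalities lead routinely to the rate in (1.1), with the larger constant $\sqrt{\alpha(1-\alpha)}$. Our contribution is the matching lower bound, including the logarithm, and the optimal constant.

In related work, Andrews and Guggenberger (2010) compute the limiting size of subsampling tests, and Lunde and Sarkar (2019) extend uniform validity to sparse graphons. Paul and Kuchibhotla (2026) give finite-sample bounds for a fixed number of random resamples. The slack in their bounds is expressed through the distance of the prepivoted root from uniformity.

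Finding the constant amounts to maximizing the variance of the vertex degrees of a dense $b$-uniform hypergraph of given density. Ahlswede and Katona (1978) solved the case $b=2$. Gruslys, Letzter and Morrison (2019) discuss the difficulty of $b\ge3$, and Zeng (2026) solves asymptotically the different problem in which degrees are replaced by codegrees. Li and Prokhorov (2024) state bounds on $E(S-t)^+$ for i.i.d. sums $S$, with the same two-point extremal laws as ours. We do not use these. Bounds of that kind determine only the concave envelope of the constant as a function of $\alpha$, and the constant in (1.1) is not concave.

Section 2 states the general results and Section 3 illustrates them. The theorems are proved in the Appendix.

## 2. General results

Throughout, we write
$$k=n/b,\qquad \ell=\sqrt{(\log k)/k},$$
and we often suppress $P$. For a bounded symmetric function $h$ of $b$ i.i.d. variables, define
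$$W(h)=b\operatorname{Var}\big(E[h(X_1,\ldots,X_b)\mid X_1]\big).$$
This is the variance of the projection of $h$ onto additive functions. Hence $\sqrt W$ is a seminorm and $W(h)\le\operatorname{Var}h$. Taking suprema over all sample spaces, distributions and symmetric kernels, let
$$V_b(\alpha)=\sup\{W(h):0\le h\le1,\ Eh=\alpha\},$$
$$C_b(\alpha_1,\alpha_2)=\sup\big\{\sqrt{W(h_1)}+\sqrt{W(h_2)}:h_j\ge0,\ h_1+h_2\le1,\ Eh_j=\alpha_j\big\}.$$
Then $V_b(\alpha)=V_b(1-\alpha)\le\alpha(1-\alpha)$ and $C_b(0,\alpha)=C_b(\alpha,0)=\sqrt{V_b(\alpha)}$.

### 2.1. Coverage

**Theorem 2.1.** *For every $1\le b<n$, every $P$, every root and every $\alpha\in(0,1)$:*

(i) $P\{R_n\le L_n^{-1}(1-\alpha)\}\ge1-\alpha-\Delta_2-\sqrt{V_b(\alpha)}\,\ell-4k^{-1/2}$;

(ii) $P\{R_n\ge L_n^{-1}(\alpha)\}\ge1-\alpha-\Delta_1-\sqrt{V_b(\alpha)}\,\ell-4k^{-1/2}$;

(iii) $\operatorname{cov}(P)\ge1-\alpha_1-\alpha_2-\Delta_1-\Delta_2-C_b(\alpha_1,\alpha_2)\,\ell-8k^{-1/2}$.

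Letting $k\to\infty$ recovers all three parts of the theorem of Romano and Shaikh. The next result shows that only the last term of these bounds can be improved.

**Theorem 2.2.** *Let $d_1,d_2\ge0$ satisfy $\alpha_1+\alpha_2+d_1+d_2<1$, with $d_j=0$ if $\alpha_j=0$. There is a $k_0$, depending only on this sum, with the following property. Whenever $n/b\ge k_0$, there are a distribution $P$ and roots $R_b,R_n$ such that $J_b$ is uniform on $[0,1]$, $\Delta_j(P)=d_j$, and*
$$\operatorname{cov}(P)\le1-\alpha_1-\alpha_2-d_1-d_2-C_b(\alpha_1,\alpha_2)\,\ell+11k^{-1/2}.$$

**Remark 2.1.** The roots in Theorem 2.2 are designed to depend unfavorably on $L_n$. The theorem describes what can be guaranteed from $\Delta_1$ and $\Delta_2$ alone, and particular roots may do better. The constants $4$, $8$ and $11$ have not been optimized.

### 2.2. The optimal constant

**Theorem 2.3.** *Let $0<\alpha<1$ and $q=\max\{\alpha,1-\alpha\}$.*

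(i) $\lim_{b\to\infty}V_b(\alpha)=q^2\log(1/q)$.

(ii) *If $q\ge3/4$, then $V_b(\alpha)=bq^2(q^{-1/b}-1)$ for every $b\ge1$.*

The extremal kernel is the indicator of $\{\max_iX_i\le x\}$, or of its complement.

**Corollary 2.1.** *Let $b=b_n\to\infty$, $b/n\to0$ and $0<\alpha<1$. Then (1.1) holds uniformly over all distributions and roots. Moreover, there are a class $\mathbf P$ and a root, uniformly distributed on $[0,1]$ for every sample size and every $P\in\mathbf P$, such that*
$$\inf_{P\in\mathbf P}P\{R_n\le L_n^{-1}(1-\alpha,P)\}=1-\alpha-\big(q\sqrt{\log(1/q)}+o(1)\big)\ell.$$

To obtain $\mathbf P$, take for each large $n$ the distribution given by Theorem 2.2 with $d_1=d_2=0$, placing these on disjoint sample spaces. At the remaining sample sizes, let the root be a sum of auxiliary uniform coordinates modulo one.

**Remark 2.2.** Clearly $C_b(\alpha_1,\alpha_2)\le\sqrt{V_b(\alpha_1)}+\sqrt{V_b(\alpha_2)}$. For a lower bound, let $X_i\in\{0,1,2\}$. Let $h_1$ indicate that a $1$ occurs, and let $h_2$ indicate that a $2$ occurs but no $1$ does. With $p=1-\alpha_1-\alpha_2$, this gives
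$$\liminf_bC_b(\alpha_1,\alpha_2)\ge(1-\alpha_1)\sqrt{\log\frac1{1-\alpha_1}}+p\sqrt{\log\frac{1-\alpha_1}p}.$$
For an equal-tailed 95% region, every limit point of $C_b$ therefore lies in $[0.308,0.311]$.

We do not have a closed form for $C_b$ when both tails are used. We also expect, but do not prove, that Theorem 2.3(ii) holds for all $q\ge1/2$.

## 3. Applications

**Example 3.1** (Feasible intervals). Let $R_n=\tau_n(\hat\theta_n-\theta(P))$ with $0<\tau_b<\tau_n$. Let $\hat L_n$ be the subsampling distribution with $\hat\theta_n$ in place of $\theta(P)$. Then $\hat L_n^{-1}(u)=L_n^{-1}(u)-(\tau_b/\tau_n)R_n$. The events in Theorem 2.1 are therefore unchanged if $L_n^{-1}$ is replaced by
$$\frac{\tau_n}{\tau_n-\tau_b}\,\hat L_n^{-1}.$$
This is a finite-sample counterpart of Corollary 2.1 of Romano and Shaikh (2012), where the denominator is printed as $\tau_n+\tau_b$.

**Example 3.2** (A nonnegative mean). Following Andrews (2000), let $R_n=\sqrt n(\max\{\bar X_n,0\}-\mu(P))$. Let $\mathbf P$ consist of the distributions with $\mu(P)\ge0$ and standardized third absolute moment at most $B$. Since
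$$J_m(x)=P\{\sqrt m(\bar X_m-\mu)\le x\}\,I\{x\ge-\sqrt m\mu\},$$
the Berry–Esseen theorem gives $\Delta_2\le2B/\sqrt b$. With $b\asymp\sqrt{n/\log n}$, Theorem 2.1(i) bounds the undercoverage by $O((\log n/n)^{1/4})$, uniformly over $\mathbf P$. The error term $(b/n)^{1/4}$ would give only $O(n^{-1/6})$.

**Example 3.3** (Gaussian moment inequalities). Let $X_i\sim N(\mu,\Sigma)$, and test $\mu\le0$ using $R_n=\max_j\sqrt n\bar X_{j,n}$. Under the null hypothesis, $R_n$ is stochastically decreasing in $n$, so $\Delta_2=0$. The subsampling test has size at most $\alpha+\sqrt{V_b(\alpha)}\,\ell+4k^{-1/2}$, whatever $b$, $\Sigma$ and the dimension may be.

## Appendix

### A.1. Proof of Theorem 2.1

**Lemma A.1.** *Let $U_n(h)$ be the $U$-statistic of a symmetric kernel $h$ of degree $b$ with values in $[0,1]$. Let $g(x)=E[h\mid X_1=x]-Eh$. Then*
$$U_n(h)-Eh=k^{-1}\sum_{i\le n}g(X_i)+r_n.$$
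*The linear term has variance $W(h)/k$. Moreover $Er_n^2\le1/(4k^2)$ and $\operatorname{Var}U_n(h)\le1/(4k)$. For $k\ge3$ and either sign,*
$$P\big\{\pm(U_n(h)-Eh)\ge\sqrt{W(h)}\,\ell+\ell^2/6+0.4k^{-1/2}\big\}\le2k^{-1/2}.$$

*Proof.* The variance of the $j$th Hoeffding component of $U_n(h)$ is $\binom bj/\binom nj\le k^{-j}$ times that of $h$. Since $\operatorname{Var}h\le1/4$, the variance statements follow.

Bernstein's inequality states that a sum of independent centered variables bounded by $c$, with total variance $v$, exceeds $\sqrt{2vx}+cx/3$ with probability at most $e^{-x}$ [Boucheron, Lugosi and Massart (2013), Theorem 2.10]. Apply it to the linear term with $c=1/k$ and $x=\frac12\log k$, and apply Chebyshev's inequality to $r_n$. ∎

*Proof of Theorem 2.1.* We may assume $k>16$. Let $\xi$ be an independent uniform variable, and put
$$H_u=P\big\{J_b(R_b-)+\xi\,(J_b(R_b)-J_b(R_b-))\le u\mid X_1,\ldots,X_b\big\}.$$
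The kernel $H_u$ is nondecreasing in $u$ and has mean $u$. For $0<u<1$, almost surely,
$$I\{R_b<J_b^{-1}(u)\}\le H_u\le I\{R_b\le J_b^{-1}(u)\}.$$
Since $W(H_u-H_{u'})\le E(H_u-H_{u'})^2\le|u-u'|$,
$$\big|\sqrt{W(H_u)}-\sqrt{W(H_{u'})}\big|\le\sqrt{|u-u'|}.\tag{A.1}$$

Let $h_1=H_{\alpha_1}$, $h_2=1-H_{1-\alpha_2}$ and $\varepsilon_j=\sqrt{W(h_j)}\,\ell+2k^{-1/2}$. We have $k^{-1/2}\log k\le0.74$ and $k^{-1/2}(\log k)^{3/2}\le1.16$. Hence $\varepsilon_j\log k\le2.06$, and
$$\sqrt{\varepsilon_j}\,\ell+\ell^2/6+0.4k^{-1/2}<2k^{-1/2}.\tag{A.2}$$

Suppose $\alpha_2>0$ and $u=1-\alpha_2-\varepsilon_2>0$, and let $c=J_b^{-1}(u)$. The event $L_n^{-1}(1-\alpha_2)<c$ implies $U_n(H_u)\ge u+\varepsilon_2$. By (A.1), (A.2) and Lemma A.1, this has probability at most $2k^{-1/2}$. Also $P\{R_n>c\}\le1-u+\Delta_2$. Thus
$$P\{R_n>L_n^{-1}(1-\alpha_2)\}\le\alpha_2+\Delta_2+\sqrt{W(h_2)}\,\ell+4k^{-1/2}.$$
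This bound is trivial if $u\le0$.

For the other tail, suppose $\alpha_1>0$, and take $u=\alpha_1+\varepsilon_1$ and $c=J_b^{-1}(u)$. The case $u\ge1$ is again trivial. The event $L_n^{-1}(\alpha_1)>c$ implies $U_n(H_u)<u-\varepsilon_1$, and $P\{R_n<c\}\le u+\Delta_1$. The same bound follows with index $1$. As $h_1+h_2\le1$, all three assertions follow. ∎

### A.2. Proof of Theorem 2.2

The construction is a variant of the extremal couplings of Rüschendorf (1982). Choose $h_1,h_2$ within $1/k$ of the supremum defining $C_b$. Attach two independent uniform coordinates to each observation.

Let $\xi$ be the sum modulo one of the first of these coordinates over a subsample. Define $R_b$ by mapping $\xi$ linearly from $[0,h_1]$, $[h_1,1-h_2]$ and $[1-h_2,1]$ onto $[0,\alpha_1]$, $[\alpha_1,1-\alpha_2]$ and $[1-\alpha_2,1]$, respectively. Then $R_b$ is uniform and $H_u=I\{R_b\le u\}$. By conditional Jensen's inequality, the numbers
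$$\omega_1=\sqrt{W(H_{\alpha_1})},\qquad\omega_2=\sqrt{W(H_{1-\alpha_2})}$$
satisfy $\sqrt{W(h_j)}\le\omega_j\le1/2$.

Put $Q_1=L_n^{-1}(\alpha_1)$, $Q_2=L_n^{-1}(1-\alpha_2)$ and $t_j=(\omega_j\ell-3k^{-1/2})^+$. Consider the events
$$A_1=\{Q_1>\alpha_1+t_1\},\qquad A_2=\{Q_2\le1-\alpha_2-t_2\}.$$
We claim that $P(A_j)\ge\ell$ whenever $t_j>0$ and $k$ is large.

Take $j=2$, the other case being the same. Let $u=1-\alpha_2-t_2$ and $\omega=\sqrt{W(H_u)}$. Then $A_2=\{U_n(H_u)-u\ge t_2\}$. By (A.1), $0<t_2\le\omega\ell-2k^{-1/2}$ for large $k$. Since $\omega\le1/2$, the event $A_2$ occurs if $|r_n|\le k^{-1/2}$ and the linear term exceeds $\sqrt{\log k}-2$ standard deviations. The Berry–Esseen error of that term is at most $1/(\omega\sqrt k)\le\ell/2$. Hence, for large $k$,
$$P(A_2)\ge1-\Phi(\sqrt{\log k}-2)-\ell/2-1/(4k)\ge\ell.$$

The sum modulo one of the second coordinates over the full sample is symmetric and independent of $(Q_1,Q_2)$. We use it for all further randomization. Since $t_1+t_2\le\ell$, there are disjoint events $E_j\subseteq A_j$ with $P(E_j)=t_j$. Let
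$$I_1=(\alpha_1,\alpha_1+t_1),\qquad I_2=(1-\alpha_2-t_2,1-\alpha_2).$$
Given $Q_1,Q_2$ and these events, draw $R_n$ uniformly from $I_j$ on $E_j$, and uniformly from $[0,1]\setminus(I_1\cup I_2)$ otherwise. Then $R_n$ is uniform on $[0,1]$, and it is never covered when it lies in $I_1\cup I_2$.

If $\alpha_1>0$, the probability that $R_n$ lies in $[0,\alpha_1]$ and is covered is at most $2E(\alpha_1-Q_1)^+$. Chebyshev's inequality gives $P\{Q_1\le\alpha_1-x\}\le\min\{1,1/(4kx^2)\}$, so this probability is at most $2k^{-1/2}$. The same holds for $[1-\alpha_2,1]$. Therefore
$$1-\operatorname{cov}(P)\ge\alpha_1+\alpha_2+t_1+t_2-4k^{-1/2}\ge\alpha_1+\alpha_2+C_b\ell-11k^{-1/2}.$$

Finally, choose disjoint intervals of lengths $d_1$ and $d_2$ inside $(\alpha_1+t_1,1-\alpha_2-t_2)$. Reset $R_n$ to $-1$ on the first and to $2$ on the second. This makes $\Delta_j=d_j$ and adds $d_1+d_2$ to the last bound. ∎

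### A.3. Proof of Theorem 2.3(i)

For uniform $X_i$, the kernel $\prod_iI\{X_i\le q^{1/b}\}$ shows that
$$V_b(\alpha)\ge bq^2(q^{-1/b}-1)\ge q^2\log(1/q).\tag{A.3}$$

Conversely, let $h$ have mean $q$. Attach to the observations independent Bernoulli variables $B_i$ with mean $(2q)^{-1/b}$. Then $h'=h\prod_iB_i$ has mean $1/2$, and
$$1+4W(h')/b=(2q)^{1/b}\big(1+W(h)/(bq^2)\big).$$
Thus $V_b(q)/q^2\le4V_b(1/2)-\log(2q)$. It therefore suffices to prove that $\limsup_bw_b\le\lambda$, where
$$\lambda=\log2,\qquad w_b=4V_b(1/2)=\sup\{W(F):|F|\le1,\ EF=0\}.$$
We first describe a maximizer and then derive three inequalities that it must satisfy.

**Lemma A.2.** *There are i.i.d. variables $Y_1,\ldots,Y_b\in[-1,1]$ with mean $0$ and variance $\sigma^2=w_b/b$, a number $t_b\in[-1,1]$, and a nondecreasing function $F$ of $S=\sum_iY_i$ with $|F|\le1$, such that $T=S+t_b$ satisfies, almost surely,*
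$$FT=|T|,\qquad E[F\mid Y_1]=Y_1,\qquad E\big[|T|\bigm|Y_1\big]=w_b+(Y_1^2-\sigma^2)/2.\tag{A.4}$$

*Proof.* For bounded i.i.d. $Y_i$ with law $\mu$, put
$$\Lambda(\mu)=2\min_xE|S-x|-\operatorname{Var}S.$$
Let $F$ be the sign of $S$ minus a median, with its value at that median chosen so that $EF=0$. Then $F\cdot(S-x)=|S-x|$ almost surely for every median $x$. Consequently
$$\Lambda(\mu)=W(F)-bE\big(E[F\mid Y_1]-Y_1+EY_1\big)^2\le w_b.$$

Conversely, for any $\tilde F$ admissible in the definition of $w_b$, the law of $E[\tilde F\mid X_1]$ is supported on $[-1,1]$ and has $\Lambda\ge W(\tilde F)$. By weak compactness and continuity, $\Lambda$ attains the value $w_b$. After centering a maximizer, we obtain $E[F\mid Y_1]=Y_1$ and $b\sigma^2=w_b$.

Perturb this maximizer to $(1+\eta r)\mu$, where $r$ is bounded and centered. By Danskin's theorem, the right derivative of the minimum is the least of the derivatives at the minimizers. The right derivative of $\Lambda$ at $\eta=0$ is thus
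$$2b\min_{x\text{ a median}}E\big[r(Y_1)(FS-xY_1-Y_1^2/2)\big],$$
and it must be nonpositive.

Using $\pm r$ with $r(Y_1)$ orthogonal to $Y_1$ shows that $E[FS\mid Y_1]=c+x^*Y_1+Y_1^2/2$ for some $c$ and $x^*$. Using $r(y)=\pm y$ shows that $x^*$ lies in the interval of medians. Take $t_b=-x^*$. Finally, $E|T|=E[FS]=w_b$ determines $c$ and gives $|t_b|\le w_b\le1$. ∎

Let $\nu_b(dy)=y^2\mu(dy)/\sigma^2$, a probability measure on $[-1,1]$. Pass to a subsequence along which $w_b\to w=\limsup_bw_b$, $t_b\to t$, and $\nu_b\to\nu$ weakly. Put $m=\int y\,d\nu$. Changing the signs of $Y_i$, $F$ and $t_b$ preserves (A.4), so each result below also has a reflected form.

We write $S'=S-Y_1$, $f=1-F$ and $f_y=1-F(y+S')$. The variables $Y,Y'$ are independent with law $\mu$, and independent of $Y_2,\ldots,Y_b$.

**Lemma A.3.** (i) $\frac32w-1\le tm-2t^2$.

(ii) *If $a>0$ is in the support of $\nu$, then $(w+2a)(w-t-\frac12)\le w(1-m)/2$.*

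*Proof.* We work at finite $b$, omit the subscripts on $w$ and $t$, and put $m=EY^3/\sigma^2$ and $m_2=EY^4/\sigma^2$.

(i) Let $\phi(x)=E|x+S'+t|$ and $p(x)=w+(x^2-\sigma^2)/2$. By (A.4), for $\mu$-almost every $y$ and all $x$,
$$\phi(x)\ge E[F(y+S')\cdot(x+S'+t)]=p(x)-(x-y)^2/2.$$
For two such points $y'<y$, it follows that $\int_{y'}^y\phi\ge\int_{y'}^yp-(y-y')^3/24$. The derivative of $x|x|$ is $2|x|$, so
$$E[ST|T|]=bE\Big[(Y-Y')\int_{Y'}^Y\phi\Big]\ge w\big(2w+\tfrac14m_2-\tfrac54\sigma^2\big).$$
Also $E[S|T|]=wm/2$ by (A.4). Let $Q=S^2/2-tS=T^2/2-2tT+3t^2/2$. Then
$$\begin{aligned}\operatorname{Var}(FS)&\le w(1-w),\\ \operatorname{Var}Q&=w\big(\tfrac12w+\tfrac14m_2-\tfrac34\sigma^2-tm+t^2\big),\\ \operatorname{Cov}(FS,Q)&\ge w\big(\tfrac12w+\tfrac18m_2-\tfrac58\sigma^2-tm+\tfrac32t^2\big).\end{aligned}$$
Since $\operatorname{Var}(FS-Q)\ge0$, we get $\frac32w-1\le tm-2t^2+\sigma^2/2$. Let $b\to\infty$.

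(ii) Put $\delta=w-t-(1+\sigma^2)/2$. Under the probability density $f$, the variance of $T$ is
$$v=E[fST]-E[fS]E[fT]=w\big((1-\sigma^2-m)/2-\delta\big).$$
Support points of $\nu$ are limits of support points of $\nu_b$. It is therefore enough to show that $v\ge2a\delta$ for $\mu$-almost every $a>0$. We may assume $\delta>0$.

With $U=-t-S'$, (A.4) gives, for almost every $y$,
$$Ef_y=1-y,\qquad E[f_yU]=\delta+(1-y^2)/2.$$
In particular $a<1$. For $y<a$, split $f_y$ into the nonnegative weights $f_y-f_a$ and $f_a$. Their masses are $a-y$ and $1-a$. The corresponding means of $U$ are $(a+y)/2$ and $(1+a)/2+\delta/(1-a)$. Hence, for every constant $c$,
$$E[f_y(U-c)^2]\ge\frac{(a-y)(1-a)}{1-y}\Big(\frac{1-y}2+\frac\delta{1-a}\Big)^2\ge2(a-y)\delta.$$
The resulting inequality is trivial for $y\ge a$. Since $T=Y_1-U$, averaging over $y$ gives $v\ge2a\delta$. ∎

For $s\ge0$ and $|y|\le1$, define
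$$K_y(s)=\int_0^s(s-x)e^{-xy}dx=\frac{e^{-sy}-1+sy}{y^2},$$
$$\psi_y(s)=(t-y/2)s-wK_y(s),\qquad M(y)=w\int_0^\infty e^{\psi_y(s)}ds.$$

**Lemma A.4.** $\int\log M\,d\nu\le0$.

*Proof.* We differentiate along a path of product measures, as in the Margulis–Russo formula. The path is parametrized by quantiles, as in the usual proof of the Prékopa–Leindler inequality.

Fix $A<\infty$ and let $M_A(y)=w\int_0^Ae^{\psi_y}$. For $0\le r\le1$, define $s=s(r,y)$ by $w\int_0^se^{\psi_y}=rM_A(y)$. This function is smooth on $[0,1]\times[-1,1]$. With dots denoting derivatives in $r$,
$$w\dot s\,e^{\psi_y(s)}=M_A(y).\tag{A.5}$$
Put $u(y)=e^{-ys(r,y)}$, $N=Eu(Y)$, $p=u/N$, and
$$\Gamma(r)=E\Big[f\prod_{i\le b}p(Y_i)\Big].$$
Then $\Gamma(0)=1$ and $\Gamma(1)\le2$. All error terms below are uniform in $r$.

Let $\Pi=\prod_{i\ge2}p(Y_i)$. Since $E\dot p(Y)=0$,
$$\dot\Gamma=\tfrac b2E\big[(\dot p(Y')-\dot p(Y))(f_{Y'}-f_Y)\Pi\big].$$
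Taylor expansion at $y=0$ shows that $N-1$, $\dot N$ and $E\log u(Y)$ are $O(1/b)$.

Let $d(y)=\dot s(r,y)u(y)>0$. The smooth functions $(\dot u(y')-\dot u(y))/(y-y')$ and $D(y,y')=d(y)d(y')/d(0)$ agree on both coordinate axes. Therefore
$$\dot p(y')-\dot p(y)=(y-y')\big\{D(y,y')+O(|yy'|+1/b)\big\}.$$
Because $E\Pi=1$ and $0\le f\le2$, the error contributes $O((b\sigma^2+1)E|Y|)=O(b^{-1/2})$ to $\dot\Gamma$.

Now let $E^*$ denote expectation with the weight
$$(Y-Y')(f_{Y'}-f_Y)/(2\sigma^2).$$
This weight is nonnegative because $F$ is monotone, and it has mean one by (A.4). Its $(Y,Y')$ marginal is the one used in the zero-bias construction of Goldstein and Reinert (1997). Jensen's inequality gives
$$\dot\Gamma\ge w_b\exp\{E^*\log D(Y,Y')+E^*\log\Pi\}-O(b^{-1/2}).\tag{A.6}$$

Under $E^*$, each of $Y$ and $Y'$ has law $(\nu_b+\mu)/2$, and $\mu$ tends to the point mass at zero. Thus
$$E^*\log D\to\int(\log\dot s-ys)\,d\nu.$$
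The density of $Y_2$ under $E^*$, relative to $\mu$, is $E[Y_1F\mid Y_2=y]/\sigma^2$. By symmetry and (A.4),
$$(b-1)E[Y_1F\mid Y_2=y]=E[F\cdot(T-t_b-y)\mid Y_2=y]=w_b-\sigma^2/2-t_by-y^2/2.$$
It follows that
$$\begin{aligned}E^*\log\Pi&=(b-\tfrac12)E\log u(Y)+\int(t_b+y/2)s\,d\nu_b-(b-1)\log N\\ &=\int\{(t_b+y/2)s-w_bK_y(s)\}\,d\nu_b+O(1/b).\end{aligned}$$

By (A.5), the right-hand side of (A.6) tends to $\exp\int\log M_A\,d\nu$. Since $\int_0^1\dot\Gamma\le1$, this limit is at most one. Let $A\to\infty$. ∎

*Proof of Theorem 2.3(i).* Suppose $w>\lambda$. Lemma A.3(i) gives $m^2\ge12w-8$. Hence $w\le3/4$ and $|m|>9/16$. After a reflection, we may assume $m>9/16$.

Let $\varepsilon=1-m<7/16$, and let $a\ge m$ be the largest support point of $\nu$. Lemma A.3(ii) gives
$$t\ge w-\tfrac12-\bar\delta,\qquad\text{where }\bar\delta=\frac{w\varepsilon}{2(w+2a)}\le\frac\varepsilon5.\tag{A.7}$$
If $-c<0$ is a support point, the reflected inequality reads $(w+2c)(w+t-\frac12)\le w(1-\varepsilon/2)$. By (A.7),
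$$w+t-\tfrac12\ge0.386-\varepsilon/5\ge\tfrac38(1-\varepsilon/2).$$
Thus $c\le5w/6\le5/8$, and $\nu$ is supported on $[-5/8,1]$.

We next bound $M$ from below on this interval. Let $s$ have a density $\rho$ on $(0,\infty)$ with entropy $\mathcal H$, and put
$$G(y)=\log\lambda+\mathcal H+\big(\lambda-(1+y)/2\big)Es-\lambda EK_y(s).$$
Jensen's inequality gives $\log M(y)\ge\log w+\mathcal H+E\psi_y(s)$. Together with (A.7), this yields
$$\log M(y)\ge\log(w/\lambda)+G(y)+(w-\lambda)(Es-EK_y(s))-\bar\delta Es.\tag{A.8}$$
The function $K_y$ is convex and decreasing in $y$. So $G$ is concave, and linear lower bounds on $G$ need only be checked at endpoints.

We use three choices of $\rho$. The first is $\rho_0(s)=\lambda\exp\{-s+\lambda(1-e^{-s})\}$. For it, $G(1)=0$ exactly, and
$$Ee^{-ys}=2\lambda\sum_{j\ge0}\frac{(-\lambda)^j}{j!\,(j+1+y)},\qquad Es=2\lambda\sum_{j\ge0}\frac{(-\lambda)^j}{j!\,(j+1)^2}.$$
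The other two are laws of $\gamma|Z|$ with $Z$ standard normal. For these,
$$\mathcal H=\tfrac12\log(\pi e\gamma^2/2),\qquad Es=\gamma\sqrt{2/\pi},\qquad Ee^{-ys}=2e^{\gamma^2y^2/2}\Phi(-\gamma y).$$
To four decimals, these formulas give the following values.

| Interval | Law of $s$ | $Es$ | $EK_y$ at endpoints | $G$ at endpoints | Lower bound on $G$ |
|---|---|---|---|---|---|
| $[\frac12,1]$ | $\rho_0$ | 1.1787 | 0.8377, 0.6214 | 0.1448, 0 | $0.285(1-y)$ |
| $[0,\frac12]$ | $\gamma=4/3$ | 1.0638 | 0.8889, 0.6503 | 0.2363, 0.1357 | $0.23(1-y)$ |
| $[-\frac58,0]$ | $\gamma=1$ | 0.7979 | 0.7321, 0.5000 | 0.2552, 0.1668 | $0.155(1-y)$ |

In each row, $EK_y\le Es\le1.18$ and
$$G(y)\ge\chi(y):=(1-y)(0.152+0.13y^+).$$
Lemma A.4 and (A.8) now give
$$\log(w/\lambda)+\int\chi\,d\nu\le1.18\,\bar\delta\le\frac w\lambda\,\kappa(a)\varepsilon,\qquad\text{where }\kappa(a)=\frac{0.59\lambda}{\lambda+2a}.\tag{A.9}$$

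By convexity, $\kappa(a)\le0.152+0.167(1-a)$ on $[9/16,1]$. In particular $\kappa(a)\varepsilon<0.1$. Moreover,
$$\varepsilon(1-a)\le\tfrac79m(1-a)\le\tfrac79\int y^+(1-y)\,d\nu.$$
Since $0.167\cdot\frac79<0.13$, it follows that $\kappa(a)\varepsilon\le\int\chi\,d\nu$. Thus (A.9) implies $\log(w/\lambda)\le0.1(w/\lambda-1)$. This is false for $\lambda<w\le3/4$. ∎

### A.4. Proof of Theorem 2.3(ii)

The following lemma is in the spirit of Friedgut, Kalai and Naor (2002). It rests on the fact that a sum of small independent terms cannot be nearly two-valued.

**Lemma A.5.** *Let $f$ be a symmetric kernel of degree $b\ge2$ with $0\le f\le4/3$ and $Ef=1$. Let $Y_i=E[f\mid X_i]-1$, and let $r=1+s$ with $0\le s\le1/3$. If $s=0$, or if $Y_1\ge-1/2$, then*
$$W(f)\le b(r^{1/b}-1)+\tfrac32E(f-r)^+.$$

*Proof.* Put $v=W(f)$, $v_0=b(r^{1/b}-1)$, $\beta=E(f-r)^+$ and $\theta=1-1/b$. Since $f(f-r)\le\frac43(f-r)^+$,
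$$v\le\operatorname{Var}f\le\min\{1/3,\ s+4\beta/3\}.$$
This settles the case $s=0$.

Suppose that $s>0$ and that the conclusion fails. Comparing coefficients in the expansion of $s=(1+v_0/b)^b-1$ gives $0\le s-v_0\le\theta sv_0/2$. Hence
$$\beta/6\le s+\tfrac32\beta-v<\theta sv_0/2.\tag{A.10}$$
In particular $v\le s+4s^2$, so $v_0<v\le\min\{1/3,2s\}$.

With $S=\sum_iY_i$, the middle term of (A.10) equals
$$E\big[(f-1-S)^2-f(f-r)+\tfrac32(f-r)^+\big].$$
The integrand is piecewise linear in $f$. With $z=1+S$, its values at $f=0$, $f=r$ and $f=4/3$ are
$$z^2,\qquad(z-r)^2,\qquad(z-\tfrac43)^2+\tfrac16(\tfrac43-r).$$
By Cauchy–Schwarz, the last is at least $(z-r)^2/(3-6s)$. So all three are at least
$$\frac{r^2\,(1-\cos(2\pi z/r))}{2\pi^2(3-6s)}.$$
Put $\zeta=|Ee^{2\pi iY_1/r}|$ and $x=v_0/r^2\in(0,3/16]$. Since $s(1-2s)\le1/8$, (A.10) implies
$$1-\zeta^b<3\pi^2\theta x/8.\tag{A.11}$$

The function $g(d)=\sin^2(\pi\sqrt d)/(\pi^2d)=\prod_{j\ge1}(1-d/j^2)^2$ is convex and decreasing on $[0,1]$. Apply Jensen's inequality with the weight $(Y_1-Y_2)^2$, and use $|Y_i|\le1/2$. This gives
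$$1-\zeta^2=\frac{2\pi^2}{r^2}E\Big[(Y_1-Y_2)^2g\Big(\frac{(Y_1-Y_2)^2}{r^2}\Big)\Big]\ge\frac{4\pi^2x}b\,g(d),\qquad d=\frac{1/4+3v/b}{r^2}.$$
From $v\le\min\{1/3,2s\}$ we obtain $d\le27/49$ for $b=2$, $d\le3/7$ for $b=3$, and $d\le1/4+1/(2b)$ for $b\ge4$.

For $b=2$, the bound $g(27/49)>0.096>3/32$ contradicts (A.11).

For $b\ge3$, we have $1-\zeta^b\ge1-e^{-2\pi^2g(d)x}$. By concavity in $x$, (A.11) is contradicted once we know that
$$1-e^{-3\pi^2g(d)/8}\ge9\pi^2\theta/128.$$
For $b=3$, this follows from $g(d)\ge g(4/9)=27/(16\pi^2)$. For $b\ge4$, the tangent to $g$ at $1/4$ gives $3\pi^2g(d)/8\ge3/2-3/b$. The required inequality holds at $1/b=0$ and at $1/b=1/4$, and hence between them by concavity. ∎

*Proof of Theorem 2.3(ii).* The case $b=1$ is immediate. Let $b\ge2$, let $h$ have mean $q\ge3/4$, and put $\varphi(x)=E[h\mid X_1=x]/q$. By (A.3), it suffices to show that $E\varphi^2\le q^{-1/b}$. We may assume that $P$ is atomless.

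Define $c_0$ by $E(\varphi-c_0)^+=1/2$. If $P\{\varphi\ge c_0\}^b\ge q$, let $H=\{\varphi<c_0\}$ and $c=c_0$. Otherwise, let $H$ be a set of probability $1-q^{1/b}$ on which $\varphi$ is smallest, and let $c\le c_0$ separate the values of $\varphi$ on and off $H$. Put
$$a=1-P(H),\qquad r=a^b/q,\qquad\kappa=E(\varphi-c)^+,\qquad\eta=E[\varphi I_H].$$
Then $1\le r\le4/3$ and $\kappa=1-\eta-ac\ge1/2$. Moreover, either $r=1$ or $\kappa=1/2$.

Generate $X_i$ by drawing $X_i'$ from $P(\cdot\mid H^c)$ and replacing it, with probability $1-a$, by a draw from $P(\cdot\mid H)$. Let $f=E[h\mid X_1',\ldots,X_b']/q$. The event that nothing is replaced contributes at most $r$ to $f$. A union bound therefore gives $E(f-r)^+\le b\eta$. Also
$$E[f\mid X_1']-1=a\varphi(X_1')+\eta-1\ge-\kappa,$$
so Lemma A.5 applies to $f$. Since $\varphi^2\le c\varphi$ on $H$,
$$aE\varphi^2\le ac\eta+(1-\eta)^2+\frac{W(f)}b=1+\frac{W(f)}b-(1+\kappa)\eta\le r^{1/b}=aq^{-1/b}.\qquad∎$$
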